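\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\cR}{|\mathcal{R}|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Echoes from rotating corpuscular black holes at finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A corpuscular black hole made of $N$ gravitons has a surface of compactness $1/N$, which has been estimated to reflect waves of thermal frequency with probability of order one. That estimate concerns a static object and a wave with no gravitational field of its own. How much can be reflected once both restrictions are lifted? We prove, without assuming any symmetry, a sharp inequality between the compactness of a surface, its redshift, and the incident and reflected energies. For a weakly perturbed Kerr exterior of any sub--extremal spin it gives $\cR\leq n^{-1/2}-1$, where $n$ is the energy $E_{in}$ incident per inverse surface gravity, in units of the constituent energy $M/N$. Without rotation we show that every reflectivity in this range is realized by an exterior solution, and we compute the echo time. If the object is allowed to swell, a Planckian delay still requires $\cR\lesssim M_p/E_{in}$. Finally, we derive an exact identity for the Kerr escape probability, which shows that frequencies near the superradiant threshold do not evade these bounds.
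\end{abstract}

\section{Introduction}

Whether a quantum black hole absorbs everything that falls on it is an open question. In the corpuscular picture~\cite{Dvali1,Dvali2} a black hole is a bound state of $N$ soft gravitons, and a horizon appears only as $N\to\infty$. Buoninfante~\cite{Buoninfante} argued that such a state has a surface of compactness $1/N$. He estimated that its reflectivity is of order one at energies close to the Hawking temperature, and concluded that binary mergers could produce observable {\it echoes}~\cite{Cardoso,ADA} with delay $4L_p\sqrt N\log N$. Rotation, fields of other spin and a more rigorous treatment were left open. A related proposal, which includes rotation but is also linear in the wave, is the Boltzmann reflectivity of Ref.~\cite{Oshita}.

It is known that the gravity of the wave can spoil such predictions. In spherical symmetry, accretion drives a very compact timelike surface inside a horizon~\cite{CKL,Chen,Sharma}. Guo and Mathur~\cite{GuoMathur} estimated that a pulse of more than a few gravitons is trapped before it reaches a Planckian surface; see also Refs.~\cite{Vellucci,Dailey}. These arguments leave two ways out. First, Chen et al.~\cite{Chen} found that a surface which expands together with the would--be event horizon keeps the usual echoes, although they pointed out that their spherical model omits the gravity of the reflected wave. Second, a wave at the superradiant threshold does not increase the area of a rotating hole. Abedi~\cite{Abedi} recently stressed that the rotating case is unsettled, and showed that the signal could be detected if a narrow band around that threshold escapes.

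In this paper we replace the order of magnitude estimates by an exact inequality. It includes both the incident and the reflected radiation, needs no symmetry, and uses no equation of motion for the surface. It determines the range of amplitudes in which the reflectivity of Ref.~\cite{Buoninfante} is possible, with optimal constants in the non--rotating case. Together with an identity for the Kerr potential barrier, it closes both ways out under the assumptions listed in Section~\ref{sec-echo}.

Section~\ref{sec-corp} recalls the corpuscular relations. Section~\ref{sec-echo} derives the inequality and its consequences for the reflectivity and the echo time. Section~\ref{sec-esc} treats the escape probability, and Section~\ref{sec-lum} bounds the energy that reaches a distant observer. Section~\ref{sec-concl} discusses the scope of the results.

The signature is $(-+++)$. We set $c=G=k_B=1$ and keep $\hbar$, so that $L_p=M_p=\sqrt\hbar$.

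\section{Corpuscular black holes with rotation}\label{sec-corp}

The mass of the bound state, the energy of one constituent and the graviton coupling are~\cite{Dvali1}
\begin{equation}
M=\sqrt N M_p\,,\qquad m_g=\frac MN\,,\qquad \alpha_g=\frac1N\,.
\end{equation}
In Ref.~\cite{Buoninfante} the surface lies at $R=2M(1+\epsilon)$ with $\epsilon=1/N$, so that the compactness parameter is
\begin{equation}
\mu=1-\frac{2M}{R}\simeq\frac1N\,.\label{mu0}
\end{equation}
This is the only property of the condensate that we need. We keep it, together with $N=M^2/M_p^2$, for a rotating object. For any other small value of $\mu$, our bounds hold with $m_g$ replaced by $\mu M$.

The unperturbed exterior is taken to be the Kerr geometry with $J=aM$ and $0\leq a<M$. We write $r_\pm=M\pm\sqrt{M^2-a^2}$, $\Delta=(r-r_+)(r-r_-)$ and
\begin{equation}
\kappa=\frac{r_+-r_-}{4Mr_+}\leq\frac1{4M}\,,\qquad \Omega_H=\frac{a}{2Mr_+}\,,\qquad T_H=\frac{\hbar\kappa}{2\pi}\,.
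\end{equation}
A mode $e^{-i\omega t+im\phi}$ has co--rotating frequency $\tilde\omega=\omega-m\Omega_H$.

\section{Echoes at finite amplitude}\label{sec-echo}

We now ask: {\it how strong can a wave be and still come back from a surface of compactness $1/N$?} The first step is to define compactness when the geometry is neither static nor spherical.

\subsection{Effective radius and compactness}

Outside the object we use the retarded and advanced times $u,v$ of distant observers:
\begin{equation}
\dd s^2=-f\,\dd u\,\dd v+h_{AB}(\dd\vartheta^A-b^A\dd u)(\dd\vartheta^B-b^B\dd u)\,.
\end{equation}
All the functions may depend on all four coordinates. For the Schwarzschild metric $f=1-2M/r$. Let $S$ be a sphere of constant $u$ and $v$ that surrounds the object. We assume the following.
\begin{itemize}
\item[(i)] The outgoing light cone from $S$ to future null infinity, and the ingoing one from past null infinity to $S$, lie outside the object. They have no caustics and approach Minkowskian light cones at large distance.
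\item[(ii)] Einstein's equations and the null energy condition hold on these two cones.
\end{itemize}
Condition (i) expresses that $S$ can be illuminated and seen.

The vectors $k_+=-\nabla u$ and $k_-=-\nabla v$ are affine generators of the two cones, with $k_+\cdot k_-=-2/f$. Let $\theta_\pm$ be their expansions. We define the effective radius by the area, $A=4\pi R^2$, and measure the enclosed energy by the Hawking mass $M_H$~\cite{HawkingMass}. By the definition of $M_H$,
\begin{equation}
\mu\equiv1-\frac{2M_H}{R}=-\frac1{16\pi}\oint_S f\,\theta_+\theta_-\,\dd A\,.\label{mu}
\end{equation}
This reduces to Eq.~\eqref{mu0} in spherical symmetry and vanishes on a Kerr horizon. We say that the object {\it remains corpuscular} if for each $u$ it fits inside such a sphere with $\mu\leq1/N$.

\subsection{Back--reaction}\label{sec-exact}

Along each outgoing ray, with affine parameter $\lambda$, let $\rho_+$ be the square root of the area element, normalized by $\dd\rho_+/\dd\lambda\to1$ at infinity. Thus $\rho_+^2$ is the area per unit asymptotic solid angle, and $\theta_+=2\rho_+'/\rho_+$. The Raychaudhuri equation reads
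\begin{equation}
\rho_+''=-\tfrac12W\rho_+\,,\qquad W=\sigma_{AB}\sigma^{AB}+8\pi T_{\mu\nu}k_+^\mu k_+^\nu\geq0\,,
\end{equation}
where $\sigma_{AB}$ is the shear. Therefore $\rho_+'\geq1$, and $\rho_+$ is smallest on $S$. Integrating from $S$ to infinity gives $\rho_+'|_S\geq1+\frac12\rho_+|_S\int W\dd\lambda$, that is,
\begin{equation}
\theta_+\geq\frac2{\rho_+}+\int_S^\infty W\,\dd\lambda\qquad\text{on }S\,.\label{ray}
\end{equation}

The outgoing cone is crossed by the {\it incident} radiation. Since $\dd\lambda=\frac12f\dd v$, we define the incident flux by $j_{in}=f^2W/32\pi$. This is $T_{vv}$ plus a shear term, which for a weak gravitational wave is the usual $[(\partial_vh_+)^2+(\partial_vh_\times)^2]/16\pi$.

The ingoing cone is crossed by the {\it reflected} radiation. The same argument, run towards the past, applies to $-\theta_-$ and defines $\rho_-$ and $j_{out}$. At each point of $S$ we introduce the energies per unit area
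\begin{equation}
e_{in}=\int_v^\infty\frac{f|_S}{f}\,j_{in}\,\dd v'\,,\qquad
e_{out}=\int_{-\infty}^u\frac{f|_S}{f}\,j_{out}\,\dd u'\,,\label{e}
\end{equation}
where the integrals run along the two rays through that point. Let $\rho$ be the largest value of $\rho_+$ and $\rho_-$ on $S$. Equation~\eqref{ray} and its time reverse become
\begin{equation}
f\theta_+\geq\frac2\rho\,(f+8\pi\rho\,e_{in})\,,\qquad -f\theta_-\geq\frac2\rho\,(f+8\pi\rho\,e_{out})\,.
\end{equation}
Both right--hand sides are positive. Multiplying them and using Eq.~\eqref{mu}, we obtain
\begin{equation}
\boxed{\ \mu\geq\oint_S\frac{(f+8\pi\rho\,e_{in})(f+8\pi\rho\,e_{out})}{f}\,\frac{\dd A}{4\pi\rho^2}\ }\label{main}
\end{equation}
No approximation has been made. Because the fluxes are non--negative, the inequality remains true if the integrals~\eqref{e} are cut off anywhere.

For $X,Y\geq0$ the quantity $(f+X)(f+Y)/f=f+XY/f+X+Y$ is at least $(\sqrt X+\sqrt Y)^2$, and also at least $XY/f$. Hence
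\begin{align}
\oint_S\left(\sqrt{e_{in}}+\sqrt{e_{out}}\right)^2\dd A&\leq\frac{\mu\rho}2\,,\label{sum}\\
16\pi\oint_S\frac{e_{in}\,e_{out}}f\,\dd A&\leq\mu\,.\label{prod}
\end{align}
The first bound is strong when the compactness parameter is small. The second is strong when the redshift is large.

The constants in Eqs.~\eqref{main} and~\eqref{sum} cannot be improved. Let two spherical null shells cross at radius $r$. Let the Schwarzschild mass be $M$ in the wedge outside both shells, $M-E_{in}$ in the past wedge and $M-E_{out}$ in the future wedge. As $S$ approaches the crossing sphere from the innermost wedge, we have $\rho=r$, $f=1-2M/r$ and $4\pi r^2e_{in,out}=E_{in,out}$. The Dray--'t~Hooft--Redmount relation~\cite{DT,Redmount} for this exact solution is
\begin{equation}
\mu f=(f+2E_{in}/r)(f+2E_{out}/r)\,,
\end{equation}
which is Eq.~\eqref{main} with equality. The choice $r=2M+2\sqrt{E_{in}E_{out}}$ saturates Eq.~\eqref{sum} as well. Equation~\eqref{main} can thus be viewed as an extension of that relation to arbitrary radiation; for non--spherical thin shells see Ref.~\cite{BIP}.

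\subsection{Rotation}

To express $\rho$, $f$ and the fluxes through the parameters of the object, we add the assumption on which echo templates are built.
\begin{itemize}
\item[(iii)] The exterior is a weakly perturbed Kerr geometry. The function $f$, its logarithmic derivative along the rays near the would--be horizon, and the area element differ from their Kerr values by a small fraction $\delta$. The waves follow linear perturbation theory in the coordinates $u,v$.
\end{itemize}
We do not assume that the expansions are close to their Kerr values, or that $\delta$ is small compared with $1/N$. Since Eq.~\eqref{main} is exact and all its terms are positive, the errors only multiply $\kappa$ and the constants below by $1+\mathcal O(\delta)$. We omit these factors.

The Kerr cones $u,v=t\mp r_*(r,\theta)$ were constructed by Pretorius and Israel~\cite{PI}. They have no caustics for $r>0$, and their area element is $r^2[1+\mathcal O(r^{-2})]$ per unit asymptotic solid angle. Their generators obey
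\begin{equation}
(r^2+a^2\cos^2\theta)\left|\frac{\dd r}{\dd\lambda}\right|=\sqrt{(r^2+a^2)^2-a^2\Delta\sin^2\theta_*}\,,
\end{equation}
where $\theta_*$ is the polar angle at infinity. For $r\geq r_+$ this gives $|\dd r/\dd\lambda|\leq(r^2+a^2)/r^2$. Combining it with $|\dd\rho_\pm/\dd\lambda|\geq1$, we find $\dd(\rho_\pm-r)/\dd r\geq-a^2/r^2$. Since $\rho_\pm-r\to0$ at infinity, $\rho_\pm\leq r+a^2/r$. Close to $r_+$, therefore,
\begin{equation}
\rho\leq r_++\frac{a^2}{r_+}=2M\label{rho}
\end{equation}
for every value of the spin.

In the same zone $f=-1/g^{tt}$ is proportional to $\Delta$, so that
\begin{equation}
f=f_0\,e^{-\kappa(u-v)}\,,\label{f}
\end{equation}
where $f_0$ depends on angle and spin but not on $N$. A ray that enters at $v$ and leaves at $u$ has the delay $t_{echo}=u-v$, up to an additive constant of order $M$.

The generators, parametrized by $v$ or $u$, tend to $\partial_t+\Omega_H\partial_\phi$ as $r\to r_+$. The luminosities $L_{in,out}=\oint j_{in,out}\,\dd A$ are then the fluxes of the co--rotating energy $E-\Omega_HJ$~\cite{HH,TP}. From now on we restrict the integrals~\eqref{e} to the near--horizon zone, whose extent in $u$ or $v$ is about $t_{echo}$. Their surface integrals are
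\begin{equation}
E_{in}(v)=\int_v e^{-\kappa(v'-v)}L_{in}(v')\,\dd v'\,,\qquad
E_{out}(u)=\int^u e^{-\kappa(u-u')}L_{out}(u')\,\dd u'\,.\label{E}
\end{equation}
These are the energies that arrive and leave within a time $1/\kappa$. For a steady wave they equal $L_{in}/\kappa$ and $L_{out}/\kappa$.

\subsection{Reflectivity}

There are two cases, according to whether the object keeps its compactness.

\begin{itemize}
\item {\it The object remains corpuscular.} By Eq.~\eqref{rho} the right--hand side of Eq.~\eqref{sum} is at most $M/N$, the energy of one constituent. For arbitrary profiles in time and angle, and for both elastic and inelastic reflection,
\begin{equation}
E_{in}+E_{out}\leq m_g\,.\label{one}
\end{equation}
Suppose now that $e_{out}=\cR^2e_{in}$ on $S$, as for the specular reflection of a steady wave. Then Eq.~\eqref{sum} gives $(1+\cR)^2E_{in}\leq m_g$, or
\begin{equation}
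\boxed{\ \cR\leq\frac1{\sqrt n}-1\,,\qquad n\equiv\frac{E_{in}}{m_g}\ }\label{refl}
\end{equation}
Total reflection requires $n\leq1/4$. For $n>1$ the object cannot remain corpuscular at all.

\item {\it The object swells.} Let the surface move in any way compatible with (i), including the expansion of Ref.~\cite{Chen}. We only require a non--negative enclosed mass, {\it i.e.}, $\mu\leq1$. Put $e_{out}=\cR^2e_{in}$ in Eq.~\eqref{prod}, and use $\oint e_{in}^2\dd A\geq E_{in}^2/A$ and $A\leq16\pi M^2$. The result is
\begin{equation}
\cR\,E_{in}\leq M\sqrt{\max_S f}=M\sqrt{\max_Sf_0}\;e^{-\kappa t_{echo}/2}\,.\label{delay}
\end{equation}
For the Planckian delay $t_{echo}=\kappa^{-1}\log N$ this becomes
\begin{equation}
\cR\lesssim\frac{M_p}{E_{in}}\,.\label{planck}
\end{equation}
The expanding surface can therefore absorb a macroscopic wave, but it cannot reflect an appreciable part of it with that delay. The obstruction is the product $e_{in}e_{out}$, which is absent when only the incident wave gravitates.
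\end{itemize}

\subsection{Echo time}

We now show that for $a=0$ every pair $(n,\cR)$ with $\cR>0$ allowed by Eq.~\eqref{refl} is realized by a steadily reflecting timelike surface, at leading order in $1/N$.

Write $\dd s^2=-F\,\dd U\dd V+r^2\dd\Omega^2$, with $U=-e^{-\kappa u}$, $V=e^{\kappa v}$ and $\kappa=1/4M$. For two radial null streams Einstein's equations are
\begin{equation}
\partial_U\partial_Vr^2=-\frac F2\,,\qquad \partial_U\partial_V\log F=\frac{FM_H}{r^3}\,,\qquad
\partial_V\frac{\partial_Vr}F=-\frac{4\pi r\,T_{VV}}F\,,
\end{equation}
together with the last equation for $V\to U$. Steady streams have $4\pi r^2T_{VV}=L_{in}/(\kappa V)^2$ and $4\pi r^2T_{UU}=L_{out}/(\kappa U)^2$.

Put $r=2M(1+\chi)$, with $\chi=\mathcal O(1/N)$ and $U,V=\mathcal O(N^{-1/2})$. Up to relative corrections of order $1/N$, the second equation is solved by $F=16M^2$, so that $f=-UV$. The other equations reduce to
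\begin{equation}
\partial_U\partial_V\chi=-1\,,\qquad\partial_V^2\chi=-\frac{n}{NV^2}\,,\qquad\partial_U^2\chi=-\frac{\cR^2n}{NU^2}\,.
\end{equation}
The solution that joins the Schwarzschild form $\chi\simeq f$ for $f\gg1/N$ is
\begin{equation}
\chi=-UV+\frac nN\left[\log V+\cR^2\log(-U)\right]+{\rm const}\,.
\end{equation}
Its compactness parameter is
\begin{equation}
\mu=-\partial_U\chi\,\partial_V\chi=\frac{(\xi+n)(\xi+\cR^2n)}{N\xi}\,,\qquad\xi\equiv Nf\,.
\end{equation}

Each curve of constant $\xi>0$ is timelike and has constant $\mu$. An observer on it measures the flux ratio $\cR^2$. The curve is a corpuscular surface when $(\xi+n)(\xi+\cR^2n)=\xi$. For $n,\cR>0$ this quadratic has a positive root if and only if $(1+\cR)^2n\leq1$, which is Eq.~\eqref{refl}.

The root connected with the unperturbed surface $\xi=1$ gives the echo time at finite amplitude:
\begin{gather}
t_{echo}=4L_p\sqrt N\,\log\frac N\xi\,,\label{techo}\\
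\xi=\frac12\left\{1-(1+\cR^2)n+\sqrt{\left[1-(1+\cR)^2n\right]\left[1-(1-\cR)^2n\right]}\right\}.\nonumber
\end{gather}
The result of Ref.~\cite{Buoninfante} is the limit $n\to0$. The delay grows with the amplitude until the branch ends at $\xi=\cR/(1+\cR)^2$. For $\cR=1$ this end point is analogous to the critical flux of a perfect mirror in two--dimensional dilaton gravity~\cite{CV}.

\section{Escape probability}\label{sec-esc}

With rotation our bounds constrain the co--rotating energy, which is $\hbar|\tilde\omega|$ per quantum, whereas a detector receives $\hbar\omega$. Near $\tilde\omega=0$ they seem to allow arbitrarily many quanta. To decide whether these can be seen, we need the probability of crossing the potential barrier, uniformly in the multipole number.

Our tool is the hidden symmetry of the Teukolsky equation behind Whiting's proof of mode stability~\cite{Whiting}. It was used at real frequencies in Refs.~\cite{SR,TdC}, and recognized as a permutation of three parameters in Refs.~\cite{AGH,CTdC}. We derive it here with its normalization, which leads to a closed identity that we have not found in the literature.

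\subsection{Permutation symmetry}

Take $\omega>0$ and spin weight $s=0,\pm1,\pm2$. With $K=(r^2+a^2)\omega-am$, the radial equation is~\cite{TP}
\begin{equation}
\Delta^{-s}\left(\Delta^{s+1}\Psi'\right)'+\left[\frac{K^2-2is(r-M)K}\Delta+4is\omega r-\lambda_s\right]\Psi=0\,,
\end{equation}
where $\lambda_s+s(s+1)$ is real and even in $s$. Define
\begin{equation}
x=\frac{r-r_+}{r_+-r_-}\,,\qquad q=\omega(r_+-r_-)\,,\qquad\eta=2M\omega\,,\qquad\tau=\frac{\tilde\omega}\kappa-\eta\,.
\end{equation}
Then $K-is(r-M)=\omega\Delta+\frac12(r_+-r_-)[(\eta-is)(1+2x)+\tau]$, and $\psi=\Delta^{s/2}\Psi$ satisfies
\begin{equation}
\left(x(1+x)\psi'\right)'+\left[q^2x(1+x)+q\gamma(1+2x)+\frac{(\alpha+\beta)^2}{4x}-\frac{(\alpha-\beta)^2}{4(1+x)}-\Lambda\right]\psi=0\,.\label{heun}
\end{equation}
Primes now denote $\dd/\dd x$, and
\begin{equation}
(\alpha,\beta,\gamma)=(\eta-is,\ \tau,\ \eta+is)\,,\qquad\Lambda=\lambda_s+s(s+1)-\eta^2-q\tau\,.\label{triple}
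\end{equation}

Keep $q>0$ and the real number $\Lambda$ fixed, and let $\alpha,\beta,\gamma$ be arbitrary complex numbers. The ingoing solution and its amplitudes are defined by
\begin{equation}
\psi\underset{x\to0}{\simeq}\frac{x^{-i(\alpha+\beta)/2}}{\Gamma(1-i\alpha-i\beta)}\,,\qquad
\psi\underset{x\to\infty}{\simeq}\cA\,e^{-iqx}x^{-1-i\gamma}+\cB\,e^{iqx}x^{-1+i\gamma}\,.
\end{equation}
The last two terms stand for the exact solutions that decay along the negative and the positive imaginary axis, respectively. These two solutions and $\psi$ are entire in $\alpha,\beta,\gamma$. So is $\cA$, which is a Wronskian divided by $2iq$. We claim that
\begin{equation}
D=e^{\pi\gamma/2}(2q)^{i\gamma}\,\cA(\alpha,\beta,\gamma)\label{D}
\end{equation}
is invariant under all permutations of $\alpha,\beta,\gamma$. The symmetry $\alpha\leftrightarrow\beta$ is evident, so it suffices to prove $\beta\leftrightarrow\gamma$.

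Substituting $\psi=e^{iqx}x^{i(\alpha+\beta)/2}(1+x)^{i(\beta-\alpha)/2}\,w$ in Eq.~\eqref{heun} gives
\begin{multline}
x(1+x)w''+\left[1+i\alpha+i\beta+2(1+i\beta+iq)x+2iqx^2\right]w'\\
+\left[2iq(1+i\beta-i\gamma)x+i\beta(1+i\beta)+iq+q(\gamma-\alpha-\beta)-\Lambda\right]w=0\,.
\end{multline}
For $|x|<1$ we expand
\begin{equation}
w_{\alpha\beta\gamma}=\sum_{j\geq0}c_j\,\frac{x^{j-i\alpha-i\beta}}{\Gamma(j+1-i\alpha-i\beta)}\,,\qquad c_0=1\,,\quad c_{-1}=0\,,
\end{equation}
and find
\begin{multline}
(j+1)c_{j+1}+\left[(j-i\alpha)(j+1-i\alpha)+iq(2j+1)+q(\alpha+\beta+\gamma)-\Lambda\right]c_j\\
+2iq\,(j-i\alpha-i\beta)(j-i\alpha-i\gamma)\,c_{j-1}=0\,.
\end{multline}
This recurrence is symmetric in $\beta$ and $\gamma$. Put $\nu=i(\gamma-\beta)$, and suppose first that ${\rm Re}\,\nu>0$ and ${\rm Im}(\alpha+\gamma)>-1$. Euler's beta integral, applied term by term, shows that
\begin{equation}
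w_{\alpha\beta\gamma}(x)=\frac{x^\nu}{\Gamma(\nu)}\int_0^1(1-z)^{\nu-1}\,w_{\alpha\gamma\beta}(xz)\,\dd z\,.
\end{equation}
By analyticity this holds in the whole $x$ plane cut along the negative axis.

Now let $x\to+i\infty$. Each of the two functions $w$ behaves as its own amplitude $\cA$ times the same growing function $e^{-2iqx}x^{-1-i\beta-i\gamma}$. Laplace's method at the end point $z=1$ gives
\begin{equation}
\cA(\alpha,\beta,\gamma)=e^{i\pi\nu/2}(2q)^{-\nu}\,\cA(\alpha,\gamma,\beta)\,,
\end{equation}
which is the invariance of $D$. Both sides are entire, so the restriction on the parameters can be dropped.

\subsection{Transmission through the barrier}

Take the ingoing solution with parameters $(\bar\alpha,\bar\beta,\bar\gamma)$, and let $\cA^\sharp,\cB^\sharp$ be the complex conjugates of its amplitudes. The complex conjugate of this solution also solves Eq.~\eqref{heun} for $x>0$. Its Wronskian with $\psi$, multiplied by $x(1+x)$, is constant. Evaluating it at both ends, with $\Gamma(1+iz)\Gamma(1-iz)=\pi z/\sinh\pi z$, gives
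\begin{equation}
\cA\cA^\sharp-\cB\cB^\sharp=\frac{\sinh\pi(\alpha+\beta)}{2\pi q}\,.\label{wr}
\end{equation}
Complex conjugation only permutes the triple~\eqref{triple}. For any ordering of that triple, Eq.~\eqref{D} therefore gives $\cA\cA^\sharp=e^{-\pi\gamma}|D|^2$, and
\begin{equation}
1-\frac{\cB\cB^\sharp}{\cA\cA^\sharp}=\frac{e^{\pi(\alpha+\beta+\gamma)}}{4\pi q|D|^2}\left(1-e^{-2\pi(\alpha+\beta)}\right).\label{order}
\end{equation}
The first factor on the right does not depend on the ordering. We use two orderings.

\begin{itemize}
\item For $(\eta-is,\eta+is,\tau)$, Eq.~\eqref{heun} has real coefficients, and $\cA^\sharp=\bar\cA$, $\cB^\sharp=\bar\cB$. Since $\eta>0$, Eq.~\eqref{wr} shows that $|\cA|>|\cB|$, so $D\neq0$. The left--hand side of Eq.~\eqref{order} is a number $\cP_0$ with $0<\cP_0\leq1$.

\item For the physical ordering~\eqref{triple}, the ratio on the left is $\cB_s\bar\cB_{-s}/\cA_s\bar\cA_{-s}$. By the Teukolsky--Starobinsky identities, this is the ratio of the outgoing to the incoming energy flux at infinity~\cite{TP}. The left--hand side is thus the grey--body factor $\cP$, which is negative for superradiant modes.
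\end{itemize}

Dividing the two expressions, we obtain
\begin{equation}
\boxed{\ \cP=\frac{1-e^{-\hbar\tilde\omega/T_H}}{1-e^{-8\pi M\omega}}\;\cP_0\,,\qquad0<\cP_0\leq1\ }\label{grey}
\end{equation}
This holds for scalar, electromagnetic and gravitational waves, for every multipole and for all $a<M$. In particular, it bounds the slope with which $\cP$ vanishes at the superradiant threshold.

\section{$\epsilon$--parameter as a maximal luminosity}\label{sec-lum}

Reference~\cite{Buoninfante} identified $\epsilon$ with the coupling $\alpha_g$. Equation~\eqref{refl} gives it a further meaning. For steady specular reflection it reads
\begin{equation}
\sqrt{L_{in}}+\sqrt{L_{out}}\leq\sqrt{\kappa M\epsilon}\leq\tfrac12\sqrt{\alpha_g}\,,
\end{equation}
so $\epsilon$ limits the luminosity that the object can exchange, in units of $c^5/G$.

We now turn this into a bound at infinity for an arbitrary signal. Let the object remain corpuscular between $u_1$ and $u_2=u_1+\Delta u$. Exchanging the order of integration in Eq.~\eqref{E} and using Eq.~\eqref{one}, we find
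\begin{equation}
\int_{u_1}^{u_2}L_{out}\,\dd u\leq E_{out}(u_2)+\kappa\int_{u_1}^{u_2}E_{out}\,\dd u\leq m_g\,(1+\kappa\Delta u)\,.\label{total}
\end{equation}
The finite range of the integral in Eq.~\eqref{E} changes this by a fraction that is exponentially small in $\kappa t_{echo}$. Here $L_{out}$ includes every bounce, so resonances of the cavity are already accounted for.

Decompose this radiation into Teukolsky modes with $\omega>0$. Their energies add, both near the horizon and at infinity. By reciprocity, the number of quanta reaching infinity is $|\cP|$ times the number leaving the surface. The energy at infinity in each mode is thus $g=\omega\cP/\tilde\omega$ times its co--rotating energy. Define
\begin{equation}
y=\frac{\hbar\tilde\omega}{T_H}\,,\qquad y_m=\frac{\hbar|m|\Omega_H}{T_H}\,,\qquad B_m=y_m+\frac1{4M\kappa}\geq1\,.
\end{equation}
Equation~\eqref{grey} and the inequality $z/(1-e^{-z})\leq1+z$ for $z>0$ give
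\begin{equation}
g\leq(y+B_m)\,\frac{1-e^{-y}}y\,,\qquad y>-y_m\,.\label{gain}
\end{equation}
For $y\geq0$ this is at most $1+B_m$, and for $-1\leq y<0$ it is at most $(e-1)B_m$. Hence $g\leq2B_m$ for all $y\geq-1$, which includes the whole thermal window around the threshold. The barrier closes at the same rate as the back--reaction per quantum disappears.

For $y<-1$, Eq.~\eqref{gain} gives $g\leq B_me^{y_m}$. The energy that the echoes emitted during $\Delta u$ carry to infinity, in all multipoles with azimuthal number up to $|m|$, therefore obeys
\begin{equation}
\boxed{\ E_{echo}\leq C_m\,\frac MN\,(1+\kappa\Delta u)\ }\label{final}
\end{equation}
with $C_m=2B_me^{y_m}$. The exponential can be removed with one numerical input. For $y<-1$ we also have $g\leq y_m|\cP|$, and the largest superradiant amplification found by Teukolsky and Press is $|\cP|\simeq1.38$~\cite{TP}. With $|\cP|\leq2$ we can take $C_m=2B_m$.

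A swelling surface that reflects with $\cR\leq1$ and a Planckian delay has $E_{out}\leq\cR E_{in}\lesssim M_p$, by Eq.~\eqref{planck}. It obeys Eq.~\eqref{final} with $M/N$ replaced by a mass of order $M_p$.

As an example, take $M=60M_\odot$, $a=0.7M$ and $|m|=2$. Then $N\simeq3\times10^{79}$, $m_g\simeq4\times10^{-31}\,$J, $\kappa\simeq700\,{\rm s}^{-1}$ and $2B_2\simeq27$. A corpuscular black hole can send at most about one electronvolt to infinity in a year of echoes.

A ringdown with $E_{in}=10^{-2}M$ has $n\sim10^{77}$, so the object must swell if it is to stay visible. Equation~\eqref{planck} then gives $\cR\lesssim10^{-38}$ at the Planckian delay, to be compared with the observational limit $\cR<0.059$ from GW250114~\cite{Prasad}. Conversely, by Eq.~\eqref{delay} a reflectivity at that limit needs $\kappa t_{echo}\lesssim15$, whereas $\log N\simeq183$.

\section{Concluding remarks \& outlook}\label{sec-concl}

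We have bounded the reflectivity of a corpuscular black hole at finite amplitude and for any sub--extremal spin. A reflectivity of order one, as estimated in Ref.~\cite{Buoninfante}, is compatible with Einstein's equations only if less than one constituent energy arrives per time $1/\kappa$. Without rotation the precise condition is $(1+\cR)^2n\leq1$, and the echo time is given by Eq.~\eqref{techo}. Neither an expanding surface nor the superradiant threshold restores a macroscopic reflection with Planckian delay.

The results do not all have the same status. The inequality~\eqref{main} is exact under (i) and (ii), and the identity~\eqref{grey} is exact for the Teukolsky equation. The bounds~\eqref{refl}, \eqref{delay} and~\eqref{final} also use (iii), and hold to leading relative order in the perturbation and in $1/N$. We have shown that Eq.~\eqref{refl} is optimal only for $a=0$. We have not computed the microscopic reflectivity within the allowed range, which depends on the dynamics of the condensate.

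The exterior has been treated classically. If Einstein's equations or the null energy condition fail in a quantum atmosphere, $S$ must be placed outside it, and $m_g$ is replaced by $\mu M$ for that sphere. Even $\mu=10^{20}/N$ would leave the echoes unobservable. Our bounds do not exclude an object that swells by a macroscopic amount, stores the incident energy and releases it later, since its delay is not an exterior travel time. Such an object has left the state $\epsilon=1/N$. An observed echo would therefore show that the remnant does not remain corpuscular in this sense, or that one of the assumptions (i)--(iii) fails. Whether a graviton condensate has such swollen excited states is a question for the microscopic theory.

\end{document}
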